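\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\res}[1]{\langle #1\rangle}

\begin{document}

\title[Faces of the set of marginals]{On the faces of the set of marginals of shift-invariant measures: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a finite alphabet, let $d\geq2$, and let $\I_n$ be the set of marginals on $\{-n,\ldots,n\}^d$ of the shift-invariant measures on $\Sigma^{\Z^d}$. Chazottes, Gambaudo, Hochman and Ugalde proved that a convex set is effective exactly when it is a rational image of a rational face of $\I_n$ for all large $n$. Their proof relies on the simulation of effective subshifts by two-dimensional shifts of finite type. We give a short proof which uses neither that theorem nor any other theorem on tilings. Three rules for counters modulo $p^2$ let each site of the plane compare the $p$-adic valuations of its coordinates. Taken for $p=2$ and $p=3$, they spread a single run of a Turing machine over the columns, in such a way that the average of the input letters is the vector being tested.
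\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a finite alphabet with at least two symbols, and let $\Z^d$ act on $\Omega=\Sigma^{\Z^d}$ by the shifts $(\Theta^uy)_v=y_{u+v}$. Write $\I$ for the set of invariant probability measures on $\Omega$, and $\I(Y)$ for those carried by a subshift $Y$. Put $\Lambda_n=\{-n,\ldots,n\}^d$ and $\Omega_n=\Sigma^{\Lambda_n}$, and let $\pi_n\mu$ be the marginal of $\mu$ on $\Lambda_n$. This paper concerns the compact convex sets
\[
\I_n=\pi_n(\I)\subseteq\R^{\Omega_n}.
\]
They are polytopes when $d=1$. For $d\geq2$, Chazottes, Gambaudo, Hochman and Ugalde \cite{CGHU} showed that, up to rational images, their faces are restricted only by a condition from recursion theory.

We recall their terminology. A \emph{rational face} of $\I_n$ is its intersection with a supporting affine subspace defined over $\Q$. A \emph{rational image} of a set is its image under a linear map with rational matrix. A convex set $A\subseteq\R^k$ is \emph{effective} if some algorithm lists the vertices of rational polytopes $A_1,A_2,\ldots$ with $A=\bigcap_lA_l$. Such a set is compact. We leave aside the trivial case of the empty set.

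\begin{thm}[{\cite[Theorem 8]{CGHU}}]\label{thm:main}
Let $d\geq2$. A convex set $A\subseteq\R^k$ is effective if and only if, for every sufficiently large $n$, it is a rational image of a rational face of $\I_n$.
\end{thm}

The difficult part is to realize a given effective set. In \cite{CGHU} one first builds a one-dimensional effective subshift with suitable letter frequencies. One then applies the simulation theorem of Aubrun and Sablik \cite{AS} and of Durand, Romashchenko and Shen \cite{DRS}, which improves on \cite{H}, to pass to a shift of finite type (SFT), that is, a subshift defined by finitely many forbidden patterns. Nearly all of the work lies in the proof of that theorem. We replace both steps by a direct proof of the following statement.

\begin{prop}\label{pro:means}
For every effective convex set $A\subseteq\R^k$ there are a finite alphabet $\Gamma$, an SFT $X\subseteq\Gamma^{\Z^2}$ and a map $f:\Gamma\to\Z^k$ with the following properties. For each $x\in X$ the value $f(x_{s,t})$ is independent of $t$, and the mean
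\[
\bar f(x)=\lim_{l\to\infty}\frac1{2l+1}\sum_{|s|\leq l}f(x_{s,0})
\]
exists. The set of these means is $\bar f(X)=A$.
\end{prop}

The idea is as follows. A Turing machine reads the binary digits of a vector, and runs forever exactly when the vector belongs to $A$. Up to a translation, column $s$ of a point of $X$ carries the content of tape cell $v_2(s)$ at time $v_3(s)$, where $v_p$ is the $p$-adic valuation. Tape cell $i$ then occupies a proportion $2^{-i-1}$ of the columns, so averaging the digits gives back the vector. The rows check that the columns describe a correct run. For this a site $(s,t)$ only has to recognize when $v_p(s)-v_p(t)$ is $0$ or $1$, and Lemma \ref{lem:grid} below achieves this with three rules and one induction.

Several of these ideas are borrowed. Indexing a quarter plane by the valuations at two primes is due to Aanderaa and Lewis \cite{AL}; see \cite[Section 4]{JV}. Greenfeld and Tao \cite{GT} use the same device, and both works enforce it for large primes, with a view to undecidability. Controlling frequencies through a Toeplitz arrangement of columns comes from Hochman and Meyerovitch \cite{HM}. As noted in \cite{CGHU}, their construction, which rests on Robinson's tilings \cite{R} and Mozes' theorem \cite{Mo}, can be adapted to give another proof of Theorem \ref{thm:main}. The hierarchy of lines in Lemma \ref{lem:grid} is of Robinson's type; for $p$-adic descriptions and variants of his tilings see \cite{L,Me}. The local description of a computation goes back to Wang \cite{W}. Finally, Callard, Guillon, Paviet Salomon and Vanier \cite[Theorem 4.6]{CGPV} have recently realized every effectively closed subset of $[0,1]$ as the set of frequencies of a sofic shift, as an application of a general fixed-point construction.

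To summarize, what we add is the set of rules behind Lemma \ref{lem:grid}, with its short proof, and the observation that two copies of these rules suffice for Theorem \ref{thm:main}. No self-simulation, nested computation zones or repeated restarts of the machine are needed, and none of the results cited above is used. Section \ref{sec:grid} proves the lemma, Section \ref{sec:means} proves the proposition, and Section \ref{sec:main} proves both directions of the theorem, over the given alphabet and in every dimension $d\geq2$.

\section{An SFT which compares valuations}\label{sec:grid}

In this section $p$ is a fixed prime, $\Z_p\subseteq\Q_p$ are the $p$-adic integers and numbers, and $v=v_p$. Our symbols are the residues modulo $p^2$ and a blank $*$. For $z\in\Q_p$ let $\res z$ be the residue of $z$ modulo $p^2$ if $z\in\Z_p$, and $*$ otherwise. Thus $\res z$ is blank, a unit, a nonzero multiple of $p$, or zero, according as $v(z)$ is negative, $0$, $1$, or at least $2$. We say that a sequence of symbols indexed by $\Z$ \emph{counts} if, after the blanks are deleted, each entry is the preceding one plus $1$.

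A \emph{$p$-grid} assigns to each site $(s,t)\in\Z^2$ two symbols $H,V$ and the coordinates $(\bar s,\bar t)=(s+\alpha_0,t+\beta_0)\bmod p$, for some fixed integers $\alpha_0,\beta_0$, subject to the following rules.
\begin{enumerate}
\item[(G1)] At each site, either one of $H,V$ is blank and the other is zero, or one is a unit and the other is a nonzero multiple of $p$.
\item[(G2)] $H$ counts along every row, and $V$ counts along every column with $\bar s=0$. In the remaining columns $V=p\bar t$.
\item[(G3)] $H$ takes at most one unit value in each column, and $V$ takes at most one unit value in each row.
\end{enumerate}

These rules become local when we store four more residues modulo $p^2$ at each site. To make $H$ count, use a register $r$ and require $r(s,t)=r(s-1,t)$ if $H(s,t)=*$, and $H(s,t)=r(s,t)=r(s-1,t)+1$ otherwise. For (G3), use a label which is constant along each column and equals $H$ wherever $H$ is a unit. Treat $V$ in the same way, in the columns where it must count and in all rows, respectively. The coordinates are plainly governed by local rules. We obtain an SFT $G_p$ such that erasing the registers and labels maps $G_p$ onto the set of $p$-grids.

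\begin{lem}\label{lem:grid}
For $\alpha,\beta\in\Z_p$ write $\xi=s+\alpha$ and $\eta=t+\beta$, and consider the formulas $(\bar s,\bar t)=(\xi,\eta)\bmod p$ and
\begin{equation}\label{eq:model}
H(s,t)=\res{\xi/p^{v(\eta)}}\ \text{ if }\eta\neq0,\qquad
V(s,t)=\res{p\eta/p^{v(\xi)}}\ \text{ if }\xi\neq0.
\end{equation}
If $\alpha,\beta\notin\Z$, these formulas define a $p$-grid. Conversely, every $p$-grid satisfies them for some $\alpha,\beta\in\Z_p$.
\end{lem}

For example, when $p=2$ the pairs $HV$ are as follows.
\[
\begin{array}{c|cccccccc}
\eta=4&{*}0&{*}0&{*}0&12&{*}0&{*}0&{*}0&21\\
\eta=3&12&23&32&0{*}&12&23&32&0{*}\\
\eta=2&{*}0&12&{*}0&21&{*}0&32&{*}0&0{*}\\
\eta=1&12&21&32&0{*}&12&21&32&0{*}\\\hline
\xi&1&2&3&4&5&6&7&8
\end{array}
\]

\begin{proof}
The two fractions in \eqref{eq:model} have valuations adding up to $1$, which gives (G1). In a row with $v(\eta)=j$, the nonblank values of $H$ are $p^j$ apart and increase by $1$. The same holds for $V$ in a column with $v(\xi)=j+1$, while $V=\res{p\eta}$ if $v(\xi)=0$. This is (G2). A unit value of $H$ equals $\res{\xi/p^{v(\xi)}}$ and a unit value of $V$ equals $\res{\eta/p^{v(\eta)}}$, which gives (G3).

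For the converse we begin with an observation about a single line.
\begin{enumerate}
\item[($\dagger$)] \emph{Let $\gamma\in\Z_p$ and $j\geq0$. Suppose that $h$ counts, that $h(s)=*$ when $v(s+\gamma)<j$, and that $h(s)$ is a unit when $v(s+\gamma)=j$. Then there is $\gamma'\equiv\gamma\pmod{p^{j+1}}$ such that $h(s)=\res{(s+\gamma')/p^j}$ for all $s$.}
\end{enumerate}
Indeed, the progression $\{s:v(s+\gamma)\geq j\}$ consists of runs of $p-1$ positions where $h$ is known to be a unit, separated by single positions. If $h$ were blank at a separating position, then $2(p-1)\geq p$ consecutive residues would all be units, which is impossible. So along this progression $h(s)=\res{(s+\gamma)/p^j+m}$ for a fixed integer $m$. Adding $m$ takes units to units, so $p$ divides $m$, and $\gamma'=\gamma+mp^j$ is as required. Note that, given $\gamma$ and $j$, any one nonblank value of $h$ determines $m$ modulo $p^2$, and hence all of $h$.

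Now fix a $p$-grid. We find successively, for $j=0,1,\ldots$, a pair $(\alpha,\beta)$ which gives the right coordinates modulo $p$ and satisfies:
\begin{enumerate}
\item[($P_j$)] \emph{The formula for $V$ holds in the columns with $v(\xi)\leq j$, and the formula for $H$ holds in the rows with $v(\eta)<j$.}
\end{enumerate}
This property depends only on $\alpha$ and $\beta$ modulo $p^{j+1}$. By (G2), the pair $(\alpha_0,\beta_0)$ satisfies ($P_0$).

Assume ($P_j$), and consider a row with $v(\eta)=j$. Where it crosses a column with $v(\xi)=i\leq j$, the symbol $V$ is the residue of a number of valuation $j+1-i$. By (G1), the symbol $H$ there is blank if $i<j$ and a unit if $i=j$. By ($\dagger$), the formula for $H$ holds in this row once we change $\alpha$ by a multiple of $p^{j+1}$. The same change serves for all rows with $v(\eta)=j$, since by (G3) they have the same value of $H$ in any one column with $v(\xi)=j$. Make this change.

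Next consider a column with $v(\xi)=j+1$, along which $V$ counts. Where it crosses a row with $v(\eta)=i\leq j$, we now know that $H$ is the residue of a number of valuation $j+1-i$. The same argument, with rows and columns exchanged, shows that after changing $\beta$ by a multiple of $p^{j+1}$ we have $V=\res{\eta/p^j}$ in all these columns. This is the formula for $V$. Neither change affects the formulas already established, so ($P_{j+1}$) holds.

The successive pairs converge in $\Z_p^2$. Their limit agrees with the $j$-th pair modulo $p^{j+1}$, so it satisfies every ($P_j$).
\end{proof}

The consequence of \eqref{eq:model} that we need is that, at every site with $\xi,\eta\neq0$,
\begin{equation}\label{eq:compare}
\begin{aligned}
H\text{ is a unit}&\iff v(\xi)=v(\eta),\\
V\text{ is a unit}&\iff v(\xi)=v(\eta)+1.
\end{aligned}
\end{equation}

\section{A proof of Proposition \ref{pro:means} based on two primes}\label{sec:means}

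\subsection{A machine which tests membership}

Write $A=\bigcap_lA_l$ as in the definition of an effective set, and let $\N=\{0,1,\ldots\}$. Choose an integer $R\geq1$ with $A\subseteq[-R,R]^k$, and put $B=\{-R,R\}^k$. The map
\[
a(\omega)=\sum_{i\geq0}2^{-i-1}\omega_i\qquad(\omega\in B^\N)
\]
is onto $[-R,R]^k$. The first $l$ letters of $\omega$ confine $a(\omega)$ to a closed rational cube of side $2^{1-l}R$. Let $M$ be a Turing machine which, for $l=1,2,\ldots$, tests whether this cube is disjoint from at least one of $A_1,\ldots,A_l$, and halts if it is. Each test is a finite problem about rational linear inequalities. Since the polytopes are closed and the cubes shrink to $a(\omega)$, the machine runs forever on $\omega$ if and only if $a(\omega)\in A$.

We take $M$ to be deterministic, with one tape indexed by $\N$. The tape has a read-only track holding $\omega$ and a work track which is initially empty. The head starts at cell $0$ and never leaves the tape. Let $z_{i,j}$ be the content of cell $i$ at time $j$, together with the state of $M$ if the head is there, and let $z_{-1,j}=\#$ be an end marker. Then
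\begin{equation}\label{eq:step}
z_{i,j+1}=\Phi(z_{i-1,j},z_{i,j},z_{i+1,j})
\end{equation}
for a fixed function $\Phi$. The pairs $T(i,j)=(z_{i-1,j},z_{i,j})$ lie in a finite set $\Delta$. We call $T:\N^2\to\Delta$ a \emph{diagram} if it arises in this way from a run which never halts.

By induction on $j$, a map $T:\N^2\to\Delta$ is a diagram if and only if the following hold: horizontally adjacent pairs overlap correctly; the marker occurs exactly as the first entry of the pairs with $i=0$; the row $j=0$ has an empty work track and a single head, at $i=0$ and in the initial state; equation \eqref{eq:step} holds; and no halting state occurs. All of these are conditions on the \emph{windows} $(T(q+e))_{e\in\{0,1\}^2}$, $q\in\N^2$. The set of windows \emph{allowed at $q$} depends only on which coordinates of $q$ are zero.

Let $f_0:\Delta\to B$ read the input letter in the second entry of a pair. The diagram with input $\omega$ then satisfies $f_0(T(i,j))=\omega_i$ for all $i,j$.

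\subsection{The SFT}

A point of $X$ consists of a point of $G_2$, a point of $G_3$, a symbol $c(s)\in\Delta$ for each column, and a window $w(t)\in\Delta^{\{0,1\}^2}$ for each row. The symbol $c(s)$ is written at every site of its column, and $w(t)$ at every site of its row. At a given site and for $p=2,3$, put $e_p=0$ if $H$ is a unit in the $p$-grid and $e_p=1$ if $V$ is a unit there. Otherwise $e_p$ is undefined. We impose two more rules.
\begin{enumerate}
\item[(X1)] If $e=(e_2,e_3)$ is defined at $(s,t)$, then $c(s)=w(t)_e$.
\item[(X2)] The window $w(t)$ is allowed at $(i,j)$, where $i=0$ if $\bar t\neq0$ in the $2$-grid, $j=0$ if $\bar t\neq0$ in the $3$-grid, and $i$, respectively $j$, equals $1$ otherwise.
\end{enumerate}
All the conditions are local, so $X$ is an SFT. Define $f(x_{s,t})=f_0(c(s))$, which does not depend on $t$.

\subsection{The means}

Let $x\in X$, and let $(\alpha_p,\beta_p)$ be given by Lemma \ref{lem:grid} for its two grids. Assign to column $s$ and row $t$ the \emph{addresses}
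\[
\kappa(s)=\big(v_2(s+\alpha_2),v_3(s+\alpha_3)\big),\qquad
\rho(t)=\big(v_2(t+\beta_2),v_3(t+\beta_3)\big).
\]
At most two columns and two rows have an infinite entry in their address. We disregard them, as they do not affect the mean. By the Chinese remainder theorem, each $q\in\N^2$ is the address of some column and of some row. Rule (X2) says that $w(t)$ is allowed at $\rho(t)$, and by \eqref{eq:compare} rule (X1) says precisely that
\begin{equation}\label{eq:match}
c(s)=w(t)_e\quad\text{whenever }\kappa(s)=\rho(t)+e\text{ with }e\in\{0,1\}^2.
\end{equation}

Taking $e=(0,0)$, we see that all columns with address $q$ carry the same symbol, which we call $T(q)$. Now \eqref{eq:match} shows that a row with address $q$ carries the window of $T$ at $q$, so this window is allowed. Hence $T$ is a diagram, and its input $\omega$ satisfies $a(\omega)\in A$. The columns with $v_2(s+\alpha_2)=i$ have density $2^{-i-1}$, and on them $f=\omega_i$. The columns with $v_2(s+\alpha_2)\geq l$ have density $2^{-l}$, and $f$ is bounded. Therefore the mean exists, and
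\[
\bar f(x)=\sum_{i\geq0}2^{-i-1}\omega_i=a(\omega)\in A.
\]

Conversely, each point of $A$ is $a(\omega)$ for the input $\omega$ of some diagram $T$. Take the grids of Lemma \ref{lem:grid} with $\alpha_p,\beta_p\in\Z_p\setminus\Z$, so that all addresses are finite. Put $c(s)=T(\kappa(s))$, and let $w(t)$ be the window of $T$ at $\rho(t)$. Then \eqref{eq:match} and (X2) hold, so we have a point of $X$, and its mean is $a(\omega)$. This proves Proposition \ref{pro:means}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{From effective sets to faces}

Let $A$ be effective, and take $X$, $\Gamma$ and $f$ from Proposition \ref{pro:means}. We first pass to the alphabet $\Sigma$ and to dimension $d$. Name two symbols of $\Sigma$ as $0$ and $1$, write $\Gamma=\{1,\ldots,N-4\}$, and encode $\sigma\in\Gamma$ by the word
\[
b_\sigma=11\,0^\sigma\,1\,0^{N-3-\sigma}
\]
of length $N$. In a concatenation of these words, $11$ occurs exactly where a word begins. Given $x\in X$, replace each symbol by its word, written horizontally, and extend the result constantly in the other $d-2$ directions. Let $Y\subseteq\Omega$ consist of all translates of the configurations so obtained.

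The set $Y$ is an SFT, because it is described by the following conditions of bounded range. Every horizontal word of length $2N$ occurs in a concatenation of the $b_\sigma$, which forces each row to be such a concatenation. The occurrences of $11$ in vertically adjacent rows are aligned. The decoded symbols obey the rules of $X$. Neighbors in the other $d-2$ directions are equal.

For $y\in\Omega$ put $g(y)=Nf(\sigma)$ if $b_\sigma$ is read horizontally in $y$ starting at the origin, and $g(y)=0$ if no code word is read there. If $y\in Y$ comes from $x\in X$, then
\begin{equation}\label{eq:average}
\lim_{l\to\infty}\frac1{|\Lambda_l|}\sum_{u\in\Lambda_l}g(\Theta^uy)=\bar f(x).
\end{equation}
It follows that
\begin{equation}\label{eq:integrals}
\Big\{\int g\,d\mu:\mu\in\I(Y)\Big\}=A.
\end{equation}
Indeed, by invariance and bounded convergence, $\int g\,d\mu$ is the integral of the limit \eqref{eq:average}, which takes its values in the compact convex set $A$. In the other direction, if $y$ comes from $x$, any weak-$*$ limit point $\mu$ of the measures $|\Lambda_l|^{-1}\sum_{u\in\Lambda_l}\delta_{\Theta^uy}$ lies in $\I(Y)$ and has $\int g\,d\mu=\bar f(x)$.

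For every sufficiently large $n$, the function $g$ depends only on the coordinates in $\Lambda_n$, and $Y$ is defined by a set $L\subseteq\Omega_n$ of forbidden patterns. The functional $\nu\mapsto\nu(L)$ is nonnegative on $\I_n$ and vanishes somewhere, so
\[
F=\{\nu\in\I_n:\nu(L)=0\}
\]
is a rational face. It is a proper face, since the constant configuration $0$ is not in $Y$. An invariant measure $\mu$ has $(\pi_n\mu)(L)=0$ exactly when it is carried by $Y$, so $F=\pi_n\I(Y)$. By \eqref{eq:integrals}, the linear map $\nu\mapsto\sum_{b\in\Omega_n}\nu(b)g(b)$, whose matrix has integer entries, takes $F$ onto $A$.

\subsection{From faces to effective sets}

Suppose that $A=S(\I_n\cap E)$ for some $n$, some rational affine subspace $E$ and some rational matrix $S$. Call a probability measure on $\Omega_l$ \emph{locally invariant} if it gives the same mass to a pattern and to any translate of it, whenever both fit in $\Lambda_l$. For $l\geq n$ let $Q_l$ be the set of locally invariant measures on $\Omega_l$ whose marginal on $\Lambda_n$ lies in $E$. Let $A_l$ be the image under $S$ of the set of these marginals. The polytope $Q_l$ is given by explicit rational linear equations and inequalities, so the vertices of $A_l$ can be computed from $l$. Clearly $A\subseteq A_l$.

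If a point $a$ lies in every $A_l$, choose for each $l$ a measure in $Q_l$ which is sent to $a$, and extend it to $\Omega$ by filling the outside of $\Lambda_l$ with zeros. Let $\mu$ be a weak-$*$ limit point of these measures. Any pattern and any translate of it fit in $\Lambda_l$ for large $l$, so $\mu$ is invariant. Moreover $\pi_n\mu\in E$ and $S\pi_n\mu=a$. Thus $A=\bigcap_{l\geq n}A_l$ is effective, and Theorem \ref{thm:main} is proved. \qed

\subsection{Consequences}

As in \cite{CGHU}, one may take $A$ to be a disc and conclude that $\I_n$ has uncountably many extreme points when $d\geq2$ and $n$ is large. So $\I_n$ differs from the polytope of locally invariant measures, and some of its extreme points come from no uniquely ergodic SFT. This recovers Theorems 3 and 7 of \cite{CGHU}.

Likewise, since some effective sets cannot be approximated algorithmically in the Hausdorff distance, the same is true of some faces of $\I_n$. This conclusion does not pass to $\I_n$ itself, for which it is stated in \cite[Theorem 9]{CGHU}. Indeed, if one fills $\Z^d$ with independent copies of a locally invariant measure on $\Omega_l$ and averages over translations, one gets an invariant measure whose marginal on $\Lambda_n$ is within $2dn/l$ of the original one in the $\ell^1$ norm; compare \cite[Section 3]{WN}.

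\end{document}
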